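# Terminating reentry in a homogeneous circuit by pacing from an arbitrary distance

Claude

*Autonomous unpublished manuscript*

*Abstract-* **A wave circulating around a scar can sustain ventricular tachycardia, and implanted devices try to stop it by pacing from a remote electrode. Simulations have shown that pacing can itself create the inhomogeneity needed for termination, in a short circuit with alternans and a nearby electrode. We prove that, in the standard kinematic model of cardiac tissue, none of these conditions is necessary. If the restitution slope is positive and below one, a finite pulse train terminates steady reentry in a homogeneous ring of any length, from any distance. The same holds for steeper restitution under an explicit inequality. The proof shows that pulse timing alone can focus conduction block into any prescribed interval of a fiber, whether restitution is shallow or steep.**

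## I. Introduction

Each heartbeat is triggered by a wave of electrical excitation. A cell reached by the wave fires an action potential and then remains inexcitable for some time. Colliding waves therefore annihilate, and a wave that follows another too closely is blocked. Both the duration of the action potential and the speed of the wave depend on how long the tissue has rested. These dependences are called restitution and dispersion, respectively.

In anatomical reentry a wave is trapped on a closed path around an obstacle and drives the ventricles at a dangerous rate. An implanted device responds with a train of weak pulses. Its electrode is fixed in advance and may be far from the circuit.

The simplest model of the circuit is a ring. A paced wave entering it produces a retrograde branch, which annihilates the circulating wave, and an anterograde branch, which replaces that wave unless it is blocked. With the electrode on the ring, one well-timed pulse can produce this block [1]. With the electrode on a side branch, Sinha and Christini argued that block cannot occur in homogeneous tissue without restitution [2].

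Sinha and Breuer [3] then found that restitution and dispersion can supply the missing inhomogeneity. They simulated termination by eight pulses in a 9 cm ring with discordant alternans, paced from 3 cm away. Other work points to restrictions on such mechanisms. For pacing on the ring, Comtois and Vinet [4] described termination by amplification of alternans, which they linked to a restitution slope above one and a limited range of ring lengths. In a study of phase resetting, Krogh-Madsen and Christini [5] found a critical side-branch length above which termination appeared impossible. They later derived necessary conditions for two or three pulses to induce block in a ring, and proposed an "aggressive ramp" protocol [6]. For open fibers, block away from the electrode has been traced to alternans [7] and to short sequences of premature beats [8].

To our knowledge, no earlier result decides whether some pulse train succeeds at every distance, or whether this is possible in tissue without alternans. In this paper we prove that both answers are yes in the kinematic model. The results are analytical throughout.

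## II. Model

We use the geometry of Ref. [3]. A ring of length $L$ is joined at O to a side branch of length $\ell>0$, which is paced at its other end P. Propagation follows the restitution–dispersion kinematics of Refs. [8, 9].

Each point stores the time $R$ at which its last action potential ends. A front arriving at time $T$ finds the diastolic interval $d=T-R$. If $d$ exceeds a threshold $\theta\ge0$, the front starts an action potential of duration $A(d)$ and moves on with slowness (inverse speed) $s(d)$. It is blocked, and disappears, at the first point where $d\le\theta$. Colliding fronts annihilate. Excitation of O continues into every branch from which no front has just arrived. A pulse launches a front if $d>\theta$ at P, and otherwise has no effect.

The functions $A$ and $s$ are the same everywhere. They are smooth on $[\theta,\infty)$ with bounded derivatives, and

$$A>0,\qquad A'>0,\qquad s'<0,\qquad s_\infty=\inf s>0 .$$

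On a fiber $0\le x\le\Lambda$ paced at $x=0$, wave $n$ obeys

$$\frac{dT_n}{dx}=s(d_n),\qquad d_n=T_n-R_{n-1},\qquad R_n=T_n+A(d_n). \tag{1}$$

We extend $A$ and $s$ smoothly below $\theta$, with bounded derivatives and with $s$ bounded away from zero. Then (1) can always be solved, and the actual wave follows the solution as long as $d_n>\theta$. The solution at $x$ depends only on data in $[0,x]$. Any finite number of waves depends smoothly on the pulse times and on $R_0$, in the maximum norm $\|\cdot\|$.

The *steady train* $d$ has $d_n\equiv d$. Its period and wavelength are

$$B(d)=d+A(d),\qquad W(d)=B(d)/s(d),$$

and both increase with $d$. A fiber is *close* to this train if $R_n-s(d)x$ is uniformly close to a constant. We allow $d=\theta$ as a limiting state.

Initially the ring carries steady reentry, with $d\equiv d_*>\theta$ and $W(d_*)=L$. It sends one wave down the side branch on each turn. We assume $A'(d_*)<1$, the usual stability condition [9]. We also assume that there is $d_c\in[\theta,d_*)$ such that

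$$A'>1\ \text{ on }(\theta,d_c),\qquad A'<1\ \text{ on }(d_c,d_*].$$

Such a $d_c$ exists for every strictly concave $A$. The case $d_c=\theta$ is that of shallow restitution. A *protocol* is a finite sequence of pulse times.

## III. Results and Discussion

**Theorem 1.** *Suppose that $d_c=\theta$ or, more generally, that*

$$\Big(1+\frac{s(\theta)}{s_\infty}\Big)\big[W(d_c)-W(\theta)\big]<2\min\{W(\theta),\,L-W(\theta)\}. \tag{2}$$

*Then for every $\ell$ there is a protocol after which all fronts disappear. Its last anterograde wave is blocked as close as we wish to the point opposite O. All sufficiently small changes of its pulse times also give termination.*

The underlying statement about fibers does not need (2).

**Theorem 2.** *Let a fiber of any length $\Lambda$ carry the steady train $d_*$, and let $I\subset(0,\Lambda)$ be any open interval. There is a protocol whose last wave is blocked in $I$ and whose other waves all cross the fiber.*

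When the slope $a=A'(\theta)$ is below one, disturbances near threshold shrink by about a factor $a$ per beat. Our protocol shrinks the safety margin $d-\theta$ almost as fast. Relative to that margin, modulations of the pacing interval travel almost without damping. They can then be phased to reinforce one another at a single place, as in time-reversal focusing of waves [10]. We first establish this in the linearized fiber, then show how to bring a fiber near threshold, and finally treat the ring.

**Focusing the block.** Linearize (1) about a steady train $d$, with $a=A'(d)>0$ and $\sigma=-s'(d)>0$. Let $u_n(x)$ be the deviation of $d_n$, and $b_n$ the deviation of the pacing interval $T_n(0)-T_{n-1}(0)$. Then

$$u_n+au_{n-1}=b_n-\sigma\int_0^x(u_n-u_{n-1})\,dx' .$$

Solving for $u_n$ gives

$$u_n=Ku_{n-1}+b_ne^{-\sigma x},\qquad Ku=-au+(1+a)\sigma\int_0^xe^{-\sigma(x-x')}u(x')\,dx'. \tag{3}$$

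The integral term is a Volterra operator, so $K$ has spectral radius $a$. For each $\rho>a$ there is therefore an $M$ with $\|K^j\|\le M\rho^j$.

For complex $\lambda\ne-a$, the input $b_n=(\lambda+a)\lambda^{n-1}$ admits the solution $u_n=\lambda^nE_\lambda$, where

$$E_\lambda(x)=\exp\Big[\Big(\frac{\sigma(1+a)}{\lambda+a}-\sigma\Big)x\Big]. \tag{4}$$

**Lemma 1.** *Let $\mu>a$ and $u_0=0$. There are inputs for which $u_n>0$ on $[0,\Lambda]$ for all $n\ge1$, $b_n=(\mu+a)\mu^{n-1}$ for large $n$, and $\mu^{-n}u_n\to E_\mu$ uniformly.*

*Proof.* Take $\rho\in(a,\mu)$ and put $\epsilon_0=e^{-\sigma\Lambda}/M$. Suppose that $u_k=c(E_\lambda+g)$ with $c>0$, $\lambda\ge\mu$ and $\|g\|<\epsilon_0$. The inputs $b_{k+j}=c(\lambda+a)\lambda^{j-1}$ give

$$u_{k+j}=c\lambda^j\big(E_\lambda+\lambda^{-j}K^jg\big).$$

Since $E_\lambda\ge e^{-\sigma\Lambda}$, the bracket stays positive. It tends to $E_\lambda$.

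Start with $b_1=1$, so that $u_1=e^{-\sigma x}=\lim_{\lambda\to\infty}E_\lambda$. Choose a finite decreasing list of values of $\lambda$, from $\infty$ to $\mu$, whose consecutive profiles differ by less than $\epsilon_0/2$. Use each finite value in turn, until the bracket is within $\epsilon_0/2$ of its limit. Keep the last value indefinitely, and rescale all inputs by a positive constant. ∎

**Lemma 2.** *Let $u_0=0$ and let $I\subset(0,\Lambda)$ be an open interval. There are inputs $b_1,\dots,b_N$ such that $u_1,\dots,u_{N-1}$ are positive everywhere, while $u_N$ is positive outside $I$ and negative somewhere in $I$.*

*Proof.* Fix $x_0\in I$. Put $\phi_1=\pi/2$, $\phi_2=2\pi/3$ and

$$\omega_j=\frac{\sigma(1+a)}{2a}\tan\frac{\phi_j}{2},$$

so that $\omega_2=\sqrt3\,\omega_1$. For $\mu\ge a$ let $\lambda_j=\mu e^{i\phi_j}$, and define

$$v_n=\tfrac12\,\mathrm{Re}\sum_{j=1}^2e^{i\omega_jx_0}\lambda_j^nE_{\lambda_j},\qquad q_n=\frac{v_n}{\mu^nE_\mu}.$$

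Then $v_n$ solves (3) for a real input $\beta_n$. The ratio $q_n$ has period 12 in $n$ and is continuous in $(\mu,x)$. At $\mu=a$, the identity $(1+e^{i\phi})^{-1}=\frac12(1-i\tan\frac\phi2)$ turns it into

$$q_n(x)=\tfrac12\sum_{j=1}^2\cos\big(n\phi_j-\omega_j(x-x_0)\big). \tag{5}$$

If this equals 1, both numbers $\omega_j(x-x_0)$ are rational multiples of $\pi$. Since $\sqrt3$ is irrational, this forces $x=x_0$. Also $q_0(x_0)=1$. By compactness and continuity, we can therefore fix $\chi\in(0,\frac14)$ and $\mu>a$ such that

$$q_n\le1-3\chi\ \text{ outside }I\text{ for all }n,\qquad q_0(x_0)\ge1-\chi .$$

Put $m=1/(1-2\chi)$.

Starting from zero and applying $\beta_n$ only for $n>k$ gives the response $v_n-K^{n-k}v_k$ for $n\ge k$. Its second term has norm at most $C\mu^n(\rho/\mu)^{n-k}$, where $a<\rho<\mu$. From the input of Lemma 1, subtract $m/J$ times this delayed input for each $k=n_0,\dots,n_0+J-1$. The waves with $n\le n_0$ are unchanged. Summing the geometric bounds gives, for $n\ge n_0$,

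$$\frac{u_n}{\mu^nE_\mu}=1-m_nq_n+O(1/J)+o(1).$$

Here $0\le m_n\le m$, and $m_n=m$ for $n\ge n_0+J$. The errors are uniform in $n$ and $x$, and $o(1)$ refers to $n_0\to\infty$.

Now $m(1-3\chi)<1<m(1-\chi)$. For large $J$ and $n_0$, every $u_n$ is thus positive outside $I$, whereas $u_n(x_0)<0$ for large multiples $n$ of 12. Let $N\ge1$ be the first index for which $u_N$ is not positive everywhere. If its minimum is zero, lower $b_N$ slightly. ∎

**Approaching the threshold.** We need a stability estimate that allows for collisions. If a segment $[0,\Lambda]$ is driven from both ends, the first equation of (1) is replaced by

$$\frac{dT_n^\pm}{dx}=\pm s(T_n^\pm-R_{n-1}),\qquad T_n=\min(T_n^+,T_n^-), \tag{6}$$

with launch times $T_n^+(0)$ and $T_n^-(\Lambda)$ given. The *steady pattern* with interval $d$ and collision point $\xi\in[0,\Lambda]$ is

$$T_n=nB(d)-s(d)|x-\xi|+\text{const}.$$

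**Lemma 3.** *Let $d$ range over a compact set on which $d>\theta$ and $A'(d)<1$. There are $\delta_0$ and $C$, independent of $d$ and $\xi$, with the following property. Suppose that $R_0$ and all launch times are within $\delta\le\delta_0$ of a steady pattern. Then $T_n$, $d_n$ and $R_n$ stay within $C\delta$ of it, and $d_n>\theta$. Moreover, $T_n^+-T_n^-$ has the sign of $x-\xi$ whenever $|x-\xi|>C\delta$. If the launch errors tend to zero, so do all deviations. The same bounds and convergence hold for a steady train paced from one end.*

*Proof.* Let $r_n$, $t_n^\pm$ and $t_n$ be the deviations of $R_n$, $T_n^\pm$ and $T_n$ from their values in the pattern. Let $e_n$ be the larger absolute launch error, and put $S=\sup|s'|$. Gronwall's inequality gives

$$|t_n^+(x)|\le e^{S\Lambda}\Big(e_n+S\int_0^x|r_{n-1}|\,dx'\Big).$$

Use the norm $\|f\|_k=\sup_x e^{k|x-\xi|}|f(x)|$. For $x\le\xi+1/k$ we obtain

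$$e^{k|x-\xi|}|t_n^+(x)|\le \frac{C_1}{k}\|r_{n-1}\|_k+C_2e_n, \tag{7}$$

where $C_1=2Se^{S\Lambda+1}$ does not depend on $k$. The same bound holds for $t_n^-$ on $x\ge\xi-1/k$.

The difference $T_n^+-T_n^-$ increases with $x$ at a rate bounded below. Its value at $\xi$ is $O(\|r_{n-1}\|_k+e_n)$, so it has the sign of $x-\xi$ beyond a distance of this order. While that distance is less than $1/k$, the bound (7) applies to $\|t_n\|_k$.

By the mean value theorem, $r_n=(1+\tilde a)t_n-\tilde a\,r_{n-1}$, where $0<\tilde a(x)\le a_1<1$ for small deviations. Hence

$$\|r_n\|_k\le(a_1+2C_1/k)\|r_{n-1}\|_k+2C_2e_n .$$

Fix $k$ so that the factor in parentheses is below one, and then take $\delta_0$ small. Induction proves the claims. For one end, take $\xi=\Lambda$ and omit $T_n^-$. ∎

Since the constants are uniform, we can follow a continuous path of such patterns in finitely many small steps, waiting for approximate convergence after each. We call this *stepping*. It is the quasi-static deformation method of control theory [11].

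Stepping fails where $A'>1$. There we construct the waves backward in time. This part is needed only if $d_c>\theta$.

Let $r$ and $p$ be the deviations of the recovery profile and the pulse time from a steady train $d>\theta$. One beat of (1) is a map $r\mapsto F(r,p)$. To undo it, solve $dT_n/dx=s(d_n)$ with $d_n=A^{-1}(R_n-T_n)$, and put $R_{n-1}=T_n-d_n$. This defines a map $G$ with $F(G(r,p),p)=r$. Write $\Omega=(0,\Lambda)$. Both maps are smooth near zero on $H^j(\Omega)\times\mathbb R$ for $j\ge1$, where $H^j$ is the Sobolev space.

The next lemma joins the forward and backward constructions at $d_c$, where $A'(d_c)=1$. Its proof follows the small-data method for dispersive equations [12].

**Lemma 4.** *Let $d_c>\theta$, and let $\varphi\in H^5(\Omega)$ have sufficiently small norm $\delta$. Starting from the train $d_c$, a protocol can bring $r$ arbitrarily close to $\varphi$ in the maximum norm, with $|d_n-d_c|\le C\delta$ throughout.*

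*Proof.* On the whole line let $U=(\sigma-\partial_x)(\sigma+\partial_x)^{-1}$. Its Fourier symbol has modulus one, so it preserves every $H^j(\mathbb R)$ norm. The linearized beat at $d_c$ is $r\mapsto2t-r$, where $t'=-\sigma(t-r)$ and $t(0)=p$. Put

$$p^\pm(w)=\tfrac12(w+U^{\pm1}w)(0).$$

The linear part of $F$ sends $(w|_\Omega,p^+(w))$ to $(Uw)|_\Omega$. That of $G$ sends $(w|_\Omega,p^-(w))$ to $(U^{-1}w)|_\Omega$.

Differentiating the symbol of $U^n$ gives

$$nU^nf=xU^ng-U^n(xg),\qquad g=(\sigma^2f-f'')/2\sigma .$$

Apply this twice. For $f$ supported in a fixed bounded interval, it yields

$$\|U^nf\|_{H^1(\Omega)}\le C(1+|n|)^{-2}\|f\|_{H^5(\mathbb R)}. \tag{8}$$

We also use the Moser inequality [13]: if $\Psi$ is smooth and $\Psi(0)=\Psi'(0)=0$, then $\|\Psi(v)\|_{H^j}\le C\|v\|\,\|v\|_{H^j}$ for $\|v\|\le1$. Applied to the equations defining $G$, it bounds the nonlinear part $Q$ of $G$ near zero:

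$$\|Q(r,p)\|_{H^j}\le C(\|r\|_{H^1}+|p|)(\|r\|_{H^j}+|p|),\qquad j=1,5. \tag{9}$$

Let $\mathcal E$ be a linear extension operator from $\Omega$ to $\mathbb R$, bounded in $H^1$ and $H^5$, with supports in a fixed bounded interval. Define

$$w_0=\mathcal E\varphi,\qquad w_{k+1}=U^{-1}w_k+f_k,\qquad f_k=\mathcal E\,Q(w_k|_\Omega,p^-(w_k)).$$

Then $r_k=w_k|_\Omega$ is an exact backward orbit starting from $\varphi$. Put

$$\nu_k=\|w_k\|_{H^1(\Omega)}+\|U^{-1}w_k\|_{H^1(\Omega)}.$$

We claim that, for a fixed $C_0$,

$$\nu_k\le C_0\delta(1+k)^{-2},\qquad \|w_k\|_{H^5(\mathbb R)}\le C_0\delta. \tag{10}$$

If this holds for all $j<k$, then (9) gives

$$\|f_j\|_{H^5}\le CC_0^2\delta^2(1+j)^{-2},\qquad \|f_j\|_{H^1}\le CC_0^2\delta^2(1+j)^{-4}.$$

Insert these bounds in $w_k=U^{-k}w_0+\sum_{j<k}U^{j+1-k}f_j$. The $H^5$ norm is bounded by direct summation. For $\nu_k$, apply (8) to $w_0$ and to the terms with $j\le k/2$, and use preservation of the $H^1$ norm for the others. Both bounds in (10) follow with $C_0$ replaced by $C+CC_0^2\delta$. Taking $C_0=2C$ and $\delta$ small closes the induction.

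We now run this orbit forward from a large index $n$, but start from $0$ instead of $r_n$. Write the state as $r_k+z_k|_\Omega$, with $z_n=-\mathcal Er_n$. To pass from $k$ to $k-1$, use the pulse deviation $p^-(w_{k-1})+p^+(z_k)$. By smoothness of $F$, the new error is $(Uz_k)|_\Omega$ plus a remainder of $H^1$ norm at most

$$C(\nu_k+\nu_{k-1}+\|z_k\|_{H^1})\|z_k\|_{H^1}.$$

Define $z_{k-1}$ as $Uz_k$ plus the extension of that remainder. Then, in $H^1(\mathbb R)$,

$$\|z_{k-1}\|_{H^1}\le\big[1+C(\nu_k+\nu_{k-1}+\|z_k\|_{H^1})\big]\|z_k\|_{H^1}.$$

By (10), $\sum_k\nu_k=O(\delta)$ and $n\|z_n\|_{H^1}=O(\delta/n)$. For small $\delta$, induction therefore gives $\|z_k\|_{H^1}\le2\|z_n\|_{H^1}$ for all $k\le n$. All deviations are $O(\delta)$, and the final error is $O(\delta/n^2)$. ∎

Call a sequence of waves *$\eta$-slow* if, for any two consecutive waves, all their diastolic intervals lie within $\eta$ of a single value in $[\theta,d_c]$.

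**Lemma 5.** *Given $\eta>0$ and an open interval $I\subset(0,\Lambda)$, there is an $\eta$-slow protocol starting from the train $d_c$ such that $d_n>\theta$ everywhere for $1\le n<N$, $d_N>\theta$ outside $I$, and $d_N<\theta$ somewhere in $I$. These properties persist under small changes of the initial wave and the pulse times.*

*Proof.* Persistence follows from continuity, because the inequalities are strict and involve finitely many waves.

Start first from the train $\theta$. Use the pacing intervals $B(\theta)+\epsilon b_n$, with $b_n$ from Lemma 2 at $d=\theta$. Then

$$d_n=\theta+\epsilon u_n+O(\epsilon^2),\qquad n\le N,$$

which has the required properties for small $\epsilon>0$. This settles the case $d_c=\theta$.

If $d_c>\theta$, the same protocol works from a neighborhood of the train $d'$, for some $d'\in(\theta,d_c)$ close to $\theta$. It remains to reach that neighborhood.

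At a train $d\in(\theta,d_c)$, the linear part of $G(\cdot,0)$ is $-1/A'(d)$ times the identity plus a Volterra operator. The latter is compact on $H^5(\Omega)$ and has no nonzero eigenvalue. The spectral radius is thus $1/A'(d)<1$. These trains are therefore locally attracting for $G$ in $H^5$, uniformly on compact sets of $d$.

Stepping backward from the train $d'$ gives a finite $\eta$-slow orbit without block. It can be made to end as close in $H^5$ as we wish to a train just below $d_c$. Up to a time shift, its endpoint then differs from the train $d_c$ by a function $\varphi$ of arbitrarily small $H^5$ norm. Use Lemma 4 to approximate this endpoint, and replay the orbit forward. By continuity, a good enough approximation brings the fiber into the required neighborhood. ∎

*Proof of Theorem 2.* Step from $d_*$ to a value just above $d_c$, and apply Lemma 5. ∎

**Terminating the reentry.** Let $y\in[0,L]$ be the distance from O in the direction of reentry. Let $\tau_n$ be the activation times of O. Anterograde wave $n$ leaves $y=0$ at time $\tau_n$. When pacing controls O, it meets retrograde wave $n+1$, which leaves $y=L$ at time $\tau_{n+1}$. The ring then obeys (6), and its steady collision point is

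$$Y(d)=\tfrac12\big[L+W(d)\big].$$

*Proof of Theorem 1.* The protocol has four stages. Their accuracies are chosen so that each stage ends as close to its target as the next one requires.

*Stage 1: capturing the side branch.* Initially the side branch is a steady pattern with $d=d_*$ and collision point $\xi=0$. Pace with period $B(d_*)$ and advance the phase in small steps. By Lemma 3 we can move $\xi$ to any value below $\ell$, without block and without a paced wave reaching O. (A pulse that comes just after a reentrant wave reaches P has no effect, in agreement with (6).) The ring is undisturbed.

Join the side branch and one turn of the ring into a comparison fiber of length $\Lambda=\ell+L$. This fiber can thus be brought arbitrarily close to the train $d_*$.

*Stage 2: capturing the junction.* Apply Lemma 1 at $d_*$ with $\mu=1$. Since $E_1=1$, we have $u_n\to1$ and $\inf_{n\ge1,x}u_n>0$. Take $h>0$ small, and end Stage 1 within $h^2$ of the train $d_*$. Then pace with intervals $B(d_*)-hb_n$. These are eventually equal to $B(d_h)$, where $d_h=d_*-h+O(h^2)$.

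In the comparison fiber, $d_n=d_*-hu_n+O(h^2)$ up to any fixed index $n_0$. Choose $n_0$ large, independently of $h$. For later waves Lemma 3 gives

$$|d_n-d_h|\le Ch\big(\|u_{n_0}-1\|+O(h)\big)\le h/2.$$

So there is $c>0$ such that $d_*-Ch\le d_n\le d_*-ch$ for all $n\ge1$. For all $n\ge0$ it follows that

$$\tau_{n+1}-\tau_n=d_{n+1}(\ell)+A(d_n(\ell))\le B(d_*)-ch,\qquad \int_\ell^\Lambda s(d_n)\,dx\ge B(d_*). \tag{11}$$

The times $\tau_n$ stay within $O(h)$ of a sequence with constant spacing $B(d_h)$.

Solve (6) on the ring with these launch times. Apply Lemma 3 with $d=d_h$, $\xi=Y(d_h)=L-O(h)$ and $\delta=O(h)$. There is no block, and the ring agrees exactly with the comparison fiber except on a final piece of length $O(h)$. On that piece, $T_n^+$ and the comparison wave both encounter diastolic intervals $d_*+O(h)$. Their arrival times at $y=L$ therefore differ by $O(h^2)$, uniformly in $n$. By (11),

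$$T_n^+(L)-\tau_{n+1}\ge ch-O(h^2)>0 .$$

Thus no anterograde wave returns to O, and the solution just constructed is the actual dynamics. It converges to the steady paced state with interval $d_h$.

*Stage 3: increasing the rate.* Step from $d_h$ down to a value just above $d_c$. At each step apply Lemma 3 first to the side branch, and then to the ring, whose launch errors are supplied by the side branch. Since $Y(d)\le Y(d_h)<L$, sufficiently small steps keep the collisions away from O.

*Stage 4: blocking one branch.* Put $\gamma=\frac12[W(d_c)-W(\theta)]$. By (2) we can choose $D$ with

$$\frac{s(\theta)}{s_\infty}\,\gamma<D<\min\{W(\theta),\,L-W(\theta)\}-\gamma .$$

Define the *collision zone* $[Y_-,Y_+]$ by

$$Y_\pm=\tfrac12\big[L+W(\theta)+\gamma\pm D\big].$$

It has length $D$, and $L/2<Y_-<Y(d_c)<Y_+<L$.

Outside this zone there are two paths from P. The anterograde path has length $\ell+Y_-$, and the retrograde path has the shorter length $\ell+L-Y_+$. After Stage 3 both are arbitrarily close to the train $d_c$. Choose an open interval $I$ with

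$$\ell+L/2\in I\subset(\ell+L-Y_+,\ \ell+Y_-).$$

Number the last wave of Stage 3 as wave 0, and apply the protocol of Lemma 5. As long as no front leaves the collision zone, both paths obey (1). All waves then reach the zone, except anterograde wave $N$, which is blocked in $I$.

It remains to show that no front leaves the zone, whatever blocks occur inside it. Consider the first exit, if there is one. For $0\le n<N$, let $\Delta_n$ be the entry time of retrograde wave $n+1$ at $Y_+$ minus that of anterograde wave $n$ at $Y_-$, both computed from (1). Since the protocol is $\eta$-slow, there is $d\in[\theta,d_c]$ with

$$\begin{aligned}\Delta_n&=B(d)+s(d)(L-Y_+-Y_-)+O(\eta)\\&=s(d)\big[W(d)-W(\theta)-\gamma\big]+O(\eta).\end{aligned}$$

Hence $|\Delta_n|\le s(\theta)\gamma+O(\eta)$. For small $\eta$, the choice of $D$ gives

$$|\Delta_n|<s_\infty D,\qquad |\Delta_n|+s(\theta)D<B(\theta). \tag{12}$$

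A front needs a time between $s_\infty D$ and $s(\theta)D$ to cross the zone. By the first inequality in (12), either member of the pair can reach the far edge only after its partner has excited that edge. By the second, it would arrive less than $B(\theta)$ later. But no point can be excited twice within a time $B(\theta)$. So no exit occurs.

Every front therefore disappears in the zone, apart from anterograde wave $N$, which is blocked in $I$. The reentry is terminated. The whole protocol is finite, and the inequalities used to exclude unwanted arrivals and blocks are strict. They persist under small changes of the pulse times. ∎

**Consequences for pacing.** Any positive restitution slope below one suffices in Theorem 1, whereas constant $A$ does not. The latter is essentially the argument of Ref. [2], and it survives dispersion. If $A$ is constant and no block has yet occurred, the recovery time ahead of a front is continuous, with slope at most $s(\theta)$. Along the front's path,

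$$\frac{dd}{dx}\ge s(d)-s(\theta)\ge-S(d-\theta),$$

so $d$ never reaches $\theta$. Without block, the number of anterograde fronts in the ring minus the number of retrograde fronts remains one.

The number of pulses must grow with distance. Beyond the farthest point reached by pacing, the side branch carries undisturbed reentrant fronts spaced $L$ apart. Each pulse advances that point by at most $L$, so termination needs at least $\ell/L$ pulses. A burst with a fixed number of pulses thus has a finite reach. Theorem 1 shows that the model has no critical distance once the number and timing of pulses are free.

The construction also gives one form of the beat-to-beat adjustment that Ref. [3] suggested might be needed. With shallow restitution, the final intervals approach the refractory limit $B(\theta)$ geometrically, at a ratio just above $A'(\theta)$. Superimposed are two modulations with periods of three and four beats, whose phases select the site of block. By Lemma 3 every steady train between $\theta$ and $d_*$ is then stable, so the mechanism does not rely on an alternans instability.

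These results have limits. They concern the kinematic model, which omits memory and the electrotonic smoothing of repolarization, and we have not proved them for an ionic model. They start from stable reentry, and so do not cover the alternating reentry simulated in Ref. [3]. We do not know whether (2) can be removed for steep restitution. Finally, the protocol depends on $A$, $s$, $\ell$ and $L$, and we give no upper bound on its length or lower bound on its timing tolerance, which may be very small. Finding the reach attainable with a given pulse budget and timing error is the next step toward a practical algorithm.
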